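\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}

\begin{document}
\title{An elementary construction of the $\sigma$-finite measure associated
with a submartingale of class $(\Sigma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Najnudel and Nikeghbali have shown that, on a suitable filtered space, a
submartingale $X=N+A$ of class $(\Sigma)$ determines a unique $\sigma$-finite
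measure $\Q$ under which the last zero $g$ of $X$ is finite and
$$\Q[\Lambda_t,\, g\le t]=\E[\one_{\Lambda_t}X_t]
\qquad (t\ge0,\ \Lambda_t\in\F_t).$$
Their two proofs rest on the d\'ebut theorem and on an augmentation of the
filtration. We give a short proof which needs neither, and which uses no
stochastic calculus. The measure is built from the last time of increase of
$A$ instead of $g$, and the defining formula then forces these two times to
agree. The only tools are optional stopping, Kolmogorov's extension theorem
and elementary measure theory. The formula is obtained directly for all
bounded stopping times.
\end{abstract}
\maketitle

\section{Introduction}

The question studied here comes from the work of Madan, Roynette and Yor
\cite{MRY} on option prices (see also \cite{BeYor}). If $M$ is a continuous
nonnegative local martingale tending to zero, and $g_K$ is its last passage
time at a level $K>0$, they show that
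$$(K-M_t)^+=K\,\PP[g_K\le t\,|\,\F_t].$$
They then ask which other submartingales are encoded in this way by one measure
and one random time.

\medskip\noindent
\textbf{Problem (\cite{BeYor,MRY}):} given a nonnegative submartingale $X$,
find a $\sigma$-finite measure $\Q$ and a last passage time $g$ such that, for
$t\ge0$ and $F_t$ bounded and $\F_t$-measurable,
\begin{equation}\label{master}
\Q[F_t\,\one_{g\le t}]=\E[F_tX_t].
\end{equation}

\noindent
Throughout, $\E$ is the expectation under $\PP$, and $\Q[F]$ is the integral of
$F$ against $\Q$. The natural setting is the following class of processes.

\begin{definition}[\cite{Y,N}]\label{Sigma}
A nonnegative submartingale $X$ belongs to the class $(\Sigma)$ if $X=N+A$,
where $N$ is a c\`adl\`ag martingale\footnote{Allowing $N$ to be a local
martingale changes nothing when $X$ is a true submartingale. Localization gives
$\E[A_t]\le\E[X_t]$, and $|N_T|\le\E[X_t|\F_T]+A_t$ for stopping times
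$T\le t$, so $N$ is a martingale.} and $A$ is an adapted, continuous,
nondecreasing process with $A_0=0$, whose Stieltjes measure $dA$ gives no mass
to $\{t:X_t>0\}$.
\end{definition}

For such a process one takes $g:=\sup\{t\ge0:X_t=0\}$, with
$\sup\emptyset=0$. When $X$ is of class $(D)$, \eqref{master} holds with
$\Q=X_\infty\cdot\PP$ (see \cite{AMY,AY,CNP}). When $X$ is a reflected Brownian
motion, $\Q$ is infinite and singular with respect to $\PP$ (see \cite{NRY}).
The general case is the main theorem of Najnudel and Nikeghbali
\cite[Theorem 2.4]{NN1}, restated below as Theorem \ref{main}.

We know of two proofs. The one in \cite{NN1} starts from a martingale of the
form $G(A)+f(A)X$, extends it to a measure, divides by $f(A_\infty)$ and removes
an absolutely continuous part. The simpler one, in the later note \cite{NN2},
stops $X$ at its first zero $d_t$ after time $t$, extends each of the resulting
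martingales to a measure, and takes an increasing limit; for uniqueness it
refers to \cite{NN1}.

Both proofs need $d_t$ to be a stopping time. As $X$ may jump, they obtain this
from the d\'ebut theorem, which rests on the theory of analytic sets and
requires null sets in the filtration. Yet $\Q$ generally ceases to exist when
the filtration is completed in the usual way. For this reason, \cite{NN1}
passes twice to an auxiliary completion and back, while \cite{NN2} relies on
the natural augmentation of \cite{Bi,NN3}, for which the d\'ebut theorem and
the extension of measures have to be established again.

The purpose of this paper is to remove this whole layer from the argument. We
leave the zeros of $X$ aside and work with
\begin{equation}\label{gamma}
\gamma:=\inf\{t\ge0:A_t=A_\infty\},\qquad\text{for which}\qquad
\{\gamma\le t\}=\{A_\infty=A_t\}.
\end{equation}
Since $A$ is continuous and monotone, no question of measurability arises. One
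application of optional stopping leads to \eqref{master} with $\gamma$ in place
of $g$, at every bounded stopping time. The times $g$ and $\gamma$ may differ
$\PP$-almost surely. However, the formula itself, read at the first time when
$X<\varepsilon$, shows that they agree $\Q$-almost everywhere. Uniqueness
reduces to an inclusion of events and a comparison of total masses.

Several ingredients are borrowed. The idea of obtaining $\Q$ as an increasing
limit of finite measures is that of \cite{NN2}, the work closest to ours.
Lemma \ref{key} is a variant of the stopping argument of Az\'ema and Yor
\cite{AY} (see also \cite{CNP,Li}), and the vanishing of $X$ at the inverse of
$A$ is already used in \cite{N,NN1}. The $\varepsilon$-argument adapts the
classical proof that zero is absorbing for nonnegative supermartingales
\cite[Chapter II]{RY}. Lemma \ref{ext} is a case of the inverse limit theorem
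of \cite[Chapter V]{Pa}; we prove it in full, without the regular conditional
probabilities used in \cite{NN1}. Our contribution is the passage through
$\gamma$ and the shortcuts it allows. The plan is as follows:
\begin{itemize}
\item Section 2 contains the complete proof (Subsections 2.1 and 2.2), followed
by a short derivation of the formulas of \cite{NN1} for $A_\infty$;
\item Section 3, which the proof does not use, discusses exceptional sets,
including the augmented setting of \cite{NN2}, and gives three examples.
\end{itemize}

\section{Construction of the $\sigma$-finite measure}

We use the following textbook facts (see \cite{K}), none of which requires a
complete filtration.
\begin{itemize}
\item \emph{Optional stopping:} $\E[N_S|\F_T]=N_T$ if $N$ is a right-continuous
martingale and $T\le S$ are bounded stopping times.
\item \emph{Kolmogorov's theorem:} if the spaces $\Omega_n$ are Polish,
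consistent probability measures on the products
$\Omega_0\times\dots\times\Omega_n$ are the marginals of a probability measure
on $\prod_n\Omega_n$.
\item \emph{Factorization:} a $\sigma(\xi)$-measurable map with values in a
Polish space is a measurable function of $\xi$.
\item \emph{Monotone classes:} an equality or inequality between two finite
measures extends from an algebra to the $\sigma$-algebra it generates.
\end{itemize}

\subsection{Extension of measures}
We first recall the assumption made in \cite{NN1} on the underlying space.

\begin{definition}\label{P}
The space $(\Omega,\F,(\F_t)_{t\ge0})$ has the property (P) if
$\F=\bigvee_t\F_t$ and $\F_t=\G_{t+}$ for a filtration $(\G_t)_{t\ge0}$ such
that:
\begin{itemize}
\item each $\G_t$ is generated by a surjection $\pi_t$ from $\Omega$ onto a
Polish space $\Omega_t$, so that the atoms of $\G_t$ are the fibres of $\pi_t$;
\item if one chooses an atom of $\G_n$ for each integer $n\ge0$, and these
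atoms have nonempty finite intersections, then they have a common point.
\end{itemize}
\end{definition}

\noindent
The two further conditions listed in \cite{NN1}, that $\G_t$ be countably
generated and that its elements be unions of fibres, follow from the first
item. The standard examples are the canonical spaces of continuous and of
c\`adl\`ag paths.

\begin{lemma}\label{ext}
Assume (P), and let $(L_n)_{n\ge m}$ be a nonnegative $(\F_n)$-martingale
indexed by integers. There is a finite measure $\M$ on $\F$ such that
$\M[\Lambda]=\E[L_n\one_\Lambda]$ for all $n\ge m$ and $\Lambda\in\F_n$.
\end{lemma}

\begin{proof}
Put $L_n:=\E[L_m|\F_n]$ for $n<m$. We may assume that $\E[L_0]=1$. The map
$\pi:=(\pi_n)_{n\ge0}$, from $\Omega$ to $\prod_n\Omega_n$, generates $\F$. The
laws of $(\pi_0,\dots,\pi_n)$ under $L_n\cdot\PP$ are consistent, so they are
the marginals of a probability measure $\mu$ on $\prod_n\Omega_n$. Since
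$\G_n\subset\G_{n+1}$, we have $\pi_n=\varphi_n\circ\pi_{n+1}$ with $\varphi_n$
Borel. Hence $\mu$ is carried by the Borel set
$$C:=\{x:\ x_n=\varphi_n(x_{n+1})\text{ for all }n\}.$$
For $x\in C$, the atoms $\pi_n^{-1}(\{x_n\})$ are nonempty and decreasing, so
they have a common point. Thus $C=\pi(\Omega)$, and every Borel set with empty
inverse image under $\pi$ is $\mu$-null. Consequently
$\M[\pi^{-1}(B)]:=\mu[B]$ is well defined and countably additive on $\F$. It
agrees with $L_{n+1}\cdot\PP$ on $\G_{n+1}\supset\F_n$, hence with
$L_n\cdot\PP$ on $\F_n$.
\end{proof}

\subsection{The main theorem}
The hypotheses do not assert that $g$ is $\F$-measurable. Events involving $g$
are therefore measured in the completion of the measure under consideration,
and their measurability is part of what we prove.

\begin{theorem}\label{main}
Let $X$ be a submartingale of class $(\Sigma)$ on a filtered probability space
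with the property (P). There is exactly one $\sigma$-finite measure $\Q$ on
$(\Omega,\F)$ such that:
\begin{itemize}
\item $\Q[g=\infty]=0$;
\item $\Q[F_t\,\one_{g\le t}]=\E[F_tX_t]$ for every $t\ge0$ and every bounded
$\F_t$-measurable $F_t$.
\end{itemize}
Moreover, $g=\gamma$ holds $\Q$-almost everywhere, and $t$ may be replaced by
any bounded stopping time.
\end{theorem}

The proof is based on one identity.

\begin{lemma}\label{key}
If $T$ is a stopping time bounded by a constant $u$, and $\Lambda\in\F_T$, then
\begin{equation}\label{id}
\E[X_u\,\one_{\Lambda,\,A_u=A_T}]=\E[X_T\,\one_\Lambda].
\end{equation}
\end{lemma}

\begin{proof}
Let $R:=\inf\{t\ge0:A_t>A_T\}$. By continuity of $A$, we have
$\{R<t\}=\{A_t>A_{T\wedge t}\}\in\F_t$. As the filtration is right-continuous,
$R$ is a stopping time. Also $R\ge T$ and $A_{R\wedge u}=A_T$. If $R<\infty$,
then $dA$ charges every interval $(R,R+\varepsilon)$, so each of these
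intervals contains a zero of $X$, and $X_R=0$ by right-continuity. Therefore
$$X_u\,\one_{A_u=A_T}=X_u\,\one_{R\ge u}=X_{R\wedge u}
=X_T+(N_{R\wedge u}-N_T),$$
and optional stopping gives \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The letters $n,u,v$ denote nonnegative integers.

\smallskip\noindent
\emph{Existence, with $\gamma$ in place of $g$.}
Let $n\le v\le u$ and $\Lambda\in\F_v$. Identity \eqref{id}, applied to $T=v$
and to the event $\Lambda\cap\{A_v=A_n\}$, says that
$(X_u\one_{A_u=A_n})_{u\ge n}$ is a martingale. Lemma \ref{ext} gives a finite
measure $\Q_n$ on $\F$ with
\begin{equation}\label{Qn}
\Q_n[\Lambda]=\E[X_u\,\one_{\Lambda,\,A_u=A_n}]
\qquad(u\ge n,\ \Lambda\in\F_u).
\end{equation}
Since $A$ is nondecreasing, $\Q_n\le\Q_{n+1}$ on the algebra $\bigcup_u\F_u$,
hence on $\F$. Let $\Q$ be the increasing limit of these measures. By
\eqref{Qn}, $\Q_n[A_u>A_n]=0$ for all $u$, so $\Q_n[\gamma>n]=0$ and
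$\Q[\gamma=\infty]=0$.

Let $T$ be a bounded stopping time and $\Lambda\in\F_T$. If $T\le n\le u$, then
$\{A_u=A_T\}\subset\{A_u=A_n\}$, so \eqref{Qn} and \eqref{id} give
$\Q_n[\Lambda,\,A_u=A_T]=\E[X_T\one_\Lambda]$. Letting $u\to\infty$, and then
$n\to\infty$, we obtain
\begin{equation}\label{Qgamma}
\Q[\Lambda,\,\gamma\le T]=\E[X_T\,\one_\Lambda].
\end{equation}
In particular $\Q[\gamma\le n]=\E[X_n]<\infty$, so $\Q$ is $\sigma$-finite.

\smallskip\noindent
\emph{The times $g$ and $\gamma$ agree.}
The process $A$ is constant after $g$, so $\gamma\le g$. Conversely,
$\{\gamma<g\}$ is covered by the countably many events
$$H_{t,u}:=\Big\{\gamma\le t,\ \inf_{t\le s<u}X_s=0\Big\}\in\F,
\qquad t\in[0,u)\text{ rational}.$$
For $\varepsilon>0$, let $T:=u\wedge\inf\{s\ge t:X_s<\varepsilon\}$. This is a
stopping time because, by right-continuity, whether $X$ goes below
$\varepsilon$ during $[t,r)$ can be checked at rational times. Moreover
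$X_T\le\varepsilon$ on $\{T<u\}$. By \eqref{Qgamma},
$$\Q[H_{t,u}]\le\Q[T<u,\ \gamma\le T]=\E[X_T\,\one_{T<u}]\le\varepsilon.$$
Hence $\Q[H_{t,u}]=0$, and $g=\gamma$ outside a $\Q$-null set of $\F$. We may
thus replace $\gamma$ by $g$ in \eqref{Qgamma}. The passage from indicators to
bounded variables is immediate, both sides being finite measures in $\Lambda$.

\smallskip\noindent
\emph{Uniqueness.}
Let $\Q'$ have the two stated properties. For $u\ge n$ we have
$\{g\le n\}\subset\{A_u=A_n,\ g\le u\}$. Hence, for $\Lambda\in\F_u$,
$$\Q'[\Lambda,\,g\le n]\le\Q'[\Lambda,\,A_u=A_n,\,g\le u]
=\E[X_u\,\one_{\Lambda,\,A_u=A_n}]=\Q_n[\Lambda].$$
So $\one_{g\le n}\cdot\Q'\le\Q_n$ on $\bigcup_u\F_u$, and therefore on $\F$.
These two measures have the same finite mass $\E[X_n]$, so they are equal.
Since $\Q'[g=\infty]=0$, letting $n\to\infty$ gives $\Q'=\Q$.
\end{proof}

\subsection{The distribution of $A_\infty$}
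In \cite{NN1}, the behaviour of $A_\infty$ under $\Q$ is read off from the
martingales $G(A)+f(A)X$ used in the construction. It can also be deduced
directly from \eqref{Qgamma}.

\begin{proposition}[{\cite[Propositions 2.8 and 2.9]{NN1}}]\label{law}
For every Borel function $f\ge0$ on $\mathbb{R}_+$, every $t\ge0$ and every
$\Lambda\in\F_t$,
$$\Q[\one_\Lambda f(A_\infty)]
=\E\Big[\one_\Lambda\Big(f(A_t)X_t+\int_{A_t}^{A_\infty}f(x)\,dx\Big)\Big].$$
In particular, the image of $\Q$ by $A_\infty$ is
$\E[X_0]\,\delta_0+\PP[A_\infty>x]\,dx$.
\end{proposition}

\begin{proof}
Let $a\ge0$ and $R:=\inf\{s:A_s>a\}$. As in Lemma \ref{key}, $R$ is a stopping
time and $X_u\one_{A_u\le a}-A_u\wedge a=N_{R\wedge u}$, which is a martingale.
On $\{\gamma\le u\}$ we have $A_\infty=A_u$, so for $u\ge t$,
$$\Q[\Lambda,\,A_\infty\le a,\,\gamma\le u]
=\E[X_u\one_{\Lambda,\,A_u\le a}]
=\E\big[\one_\Lambda(X_t\one_{A_t\le a}+A_u\wedge a-A_t\wedge a)\big].$$
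Letting $u\to\infty$ proves the formula for $f=\one_{[0,a]}$. Each side is the
integral of $f$ against a locally finite measure on $\mathbb{R}_+$, so the
formula holds for all $f$. For the last assertion, take $t=0$ and
$\Lambda=\Omega$.
\end{proof}

\section{Some complements and examples}

\subsection{Exceptional sets}
So far, the path properties in Definition \ref{Sigma} were taken to hold for
every $\omega$. Here we check that the other usual conventions are covered as
well. The proof of Theorem \ref{main} uses only three facts about the space:
the filtration is right-continuous, it generates $\F$, and the conclusion of
Lemma \ref{ext} holds.

Call a set \emph{locally null} if it is contained in some $B=\bigcup_nB_n$ with
$B_n\in\F_n$ and $\PP[B_n]=0$. The measures given by Lemma \ref{ext} vanish on
$B$. So does any measure with the two properties of Theorem \ref{main}, since
it gives mass $\E[X_u\one_{B_n}]=0$ to $B_n\cap\{g\le u\}$ for $u\ge n$. It
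follows that the conclusion of Lemma \ref{ext} is preserved by each of these
operations:
\begin{itemize}
\item adding all locally null sets to $\F$ and to every $\F_t$;
\item replacing $\Omega$ by $\Omega\setminus B$, with the trace
$\sigma$-algebras.
\end{itemize}
The new filtration still generates the new $\F$. It is also right-continuous:
if a set agrees, up to a locally null set, with some $\Lambda_k\in\F_{t+1/k}$
for every $k$, then it agrees in the same sense with
$\limsup_k\Lambda_k\in\F_t$ (in the second case, all these equalities are exact
on $\Omega\setminus B$). The first operation is the natural augmentation, so
our proof also gives the version of the theorem stated in \cite{NN2}. The
second shows that the path properties need only hold outside a locally null
set.

Finally, assume (P), and suppose that $X$, $N$ and $A$ are adapted and have the
required path properties on an event $\Omega'$ of probability one. Then the
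exceptional set is locally null. Indeed, with the notation of the proof of
Lemma \ref{ext}, write $\Omega'=\pi^{-1}(C')$ with $C'\subset C$ Borel. By
inner regularity, $C'$ contains a $\sigma$-compact set which carries the law of
$\pi$ under $\PP$. Its projection $K_n$ on $\Omega_n$ is $\sigma$-compact, so
$B_n:=\{\pi_n\notin K_n\}$ is a null set of $\G_n$. If $\omega\notin B_n$, then
$\omega$ lies in the same atom of $\G_n$ as a point of $\Omega'$, and the paths
of $X$, $N$ and $A$ at these two points coincide on $[0,n)$. The path
properties therefore hold outside $\bigcup_nB_n$.

\subsection{The case of a nonnegative martingale}
Here $A=0$ and $\gamma=0$. All the measures $\Q_n$ are equal, and $\Q$ has
density $X_t$ on $\F_t$. Thus Theorem \ref{main} contains an extension theorem
for martingale densities, and every proof must include some form of Lemma
\ref{ext}. If $X$ is a Brownian motion started at $1$ and stopped at $0$, then
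$g=\infty$ and $\gamma=0$ almost surely under $\PP$. Under $\Q$, the process
$X$ is a three-dimensional Bessel process, and $g=\gamma=0$.

\subsection{The uniformly integrable case}
If $X$ is uniformly integrable, then $X_u\one_{A_u=A_n}$ tends to
$X_\infty\one_{\gamma\le n}$ in $L^1$. Hence
$\Q_n=X_\infty\one_{\gamma\le n}\cdot\PP$ satisfies \eqref{Qn}, and neither
Lemma \ref{ext} nor the property (P) is needed. We get $\Q\le X_\infty\cdot\PP$.
The mass of $\Q$ is $\lim_n\E[X_n]=\E[X_\infty]$, so $\Q=X_\infty\cdot\PP$, as
in \cite{AMY,CNP}.

\subsection{The case of reflected Brownian motion}
On the Wiener space, let $X$ be the absolute value of the coordinate process
and $A$ an adapted version of its local time at zero. This version is only
almost surely continuous (see \cite{NN3}), which is enough by Subsection 3.1.
By uniqueness, $\Q$ is the measure $\mathcal{W}$ of \cite{NRY}. Since $X_0=0$
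and $A_\infty=\infty$ almost surely under $\PP$, Proposition \ref{law} shows
that the total local time is distributed under $\mathcal{W}$ according to
Lebesgue measure on $\mathbb{R}_+$.

\end{document}
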